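\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Linking numbers and $\mu^*$-Zariski pairs]
{Linking numbers and $\mu^*$-Zariski pairs in a $\mu$-constant family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$\mu^*$-Zariski pair} consists of two isolated hypersurface
singularities which have the same monodromy zeta-function and the same
Teissier sequence $\mu^*$, but are not joined by a $\mu^*$-constant path. It
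is a \emph{$\mu$-Zariski pair} if no $\mu$-constant path joins them either.
We show that these two notions differ in every number $n\geq 3$ of variables.
More precisely, for each $r$ we construct $r!$ singularities in $\C^n$, no two
of which are joined by a $\mu^*$-constant path, although their generic linear
sections of each dimension $1,\ldots,n$ are topologically equivalent and are
joined by $\mu$-constant paths. The proof combines a formula for the
$\mu^*$-sequence of certain weighted L\^e--Yomdin surfaces with a computation
of linking numbers in their links.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $f'$ be holomorphic function-germs on $(\C^n,\0)$ with an isolated
singularity. Write $\mu^{(i)}(f)$ for the Milnor number of the restriction of
$f$ to a generic linear subspace of dimension $i$, and put
$\mu^*(f):=(\mu^{(n)}(f),\ldots,\mu^{(1)}(f))$. One may try to deform $f$ into
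$f'$ keeping the Milnor number $\mu=\mu^{(n)}$ constant, or keeping the whole
sequence $\mu^*$ constant. By theorems of Teissier \cite{T} and
Brian\c{c}on--Speder \cite{BS2}, the second requirement amounts to Whitney
equisingularity. Suppose that $f$ and $f'$ have the same monodromy
zeta-function. We call $(f,f')$ a \emph{$\mu$-Zariski pair} if no
$\mu$-constant path joins $f$ to $f'$. We call it a \emph{$\mu^*$-Zariski pair}
if $\mu^*(f)=\mu^*(f')$ and no $\mu^*$-constant path joins $f$ to $f'$.

This terminology goes back to Oka \cite{O}, and we apply it to arbitrary germs.
Luengo \cite{Lu} and Artal Bartolo \cite{A} used superisolated singularities
to turn global properties of plane curves into local properties of surfaces.
In this line of work, Eyral and Oka \cite[Theorem~5.1]{EO} obtained
$\mu^*$-Zariski pairs from classical Zariski pairs of curves with Newton
non-degenerate singularities; see also \cite{EIOT} for more recent work on
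$\mu$-Zariski pairs. The two definitions raise the following question:
\emph{is every $\mu^*$-Zariski pair a $\mu$-Zariski pair?} Equivalently, does
$\mu^*$ classify the members of a connected $\mu$-constant family up to
Whitney equisingular deformation? For $n=2$ the answer is yes, because
$\mu$-constant families of plane curves are equimultiple. For $n=3$,
Brian\c{c}on and Speder \cite{BS1} showed that $\mu^*$ can jump in a
$\mu$-constant family. This does not decide the question, which is about
members with the \emph{same} $\mu^*$, and we know of no answer in the
literature.

We prove that the answer is negative for every $n\geq 3$. It stays negative if
the numbers $\mu^{(i)}$ are replaced by much finer data, namely the
topological types and the $\mu$-constant deformation classes of all the
generic sections. Even with these data fixed, the number of path-components
of the $\mu^*$-constant stratum is not bounded by any polynomial in $\mu$
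(see Theorem~\ref{main2}). The examples come from a family of surfaces in
$\C^3$ for which we determine exactly which members are joined by a
$\mu^*$-constant path (see Theorem~\ref{main1}).

The first tool is a formula for the $\mu^*$-sequence of a function
\[
f=F_1\cdots F_r+x^{d+1},
\]
where the $F_a(x,y,z)$ are weighted homogeneous for the weights $(1,2,3)$ and
$d$ is the weighted degree of their product (see Theorem~\ref{formula}). The
restrictions $F_a(0,y,z)$ may have multiple factors. These factors do not
affect $\mu^{(3)}(f)$, but they do affect $\mu^{(2)}(f)$. This is the mechanism
of the example in \cite{BS1}. The point of taking a product is that the
topological type of the generic plane section records the multiplicities of
the factors, but forgets which $F_a$ each factor divides.

The second tool recovers the forgotten information. The branches of a generic
plane section give knots in the link of the surface. Their rational linking
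numbers are constant along $\mu^*$-constant paths (see
Theorem~\ref{invariance}), and they can be computed with Mumford's
intersection theory \cite{M}.

\tableofcontents

\section{Equisingularity and linking numbers}\label{sect-prel}

This section collects the known results that we use. All function-germs vanish
at the origin. We write $V(f):=f^{-1}(0)$, and we put $\mu(f)=\infty$ if the
critical point is not isolated. A path of germs is understood to have
continuously varying Taylor coefficients.

\subsection{Teissier's sequence}\label{subsect-T}
The Milnor number is upper semicontinuous in holomorphic families, and also
for the Zariski topology on polynomials of bounded degree. A germ with Milnor
number $\mu<\infty$ is determined, up to a change of coordinates, by its
$(\mu+1)$-jet (see \cite[Chapter~I, \S 2]{GLS}). The number $\mu^{(i)}(f)$ is
the minimum of $\mu(f|_H)$ over all linear subspaces $H$ of dimension $i$.
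Hence:
\begin{enumerate}
\item[(a)] each $\mu^{(i)}$ is Zariski upper semicontinuous on polynomials of
bounded degree;
\item[(b)] if $D>\max_i\mu^{(i)}(f)$, then every germ with the same $D$-jet as
$f$ has the same $\mu^*$-sequence as $f$.
\end{enumerate}

Let $\{f_t\}$ be a holomorphic family over a disc with $\mu^*(f_t)$ finite and
constant. By \cite{T}, the smooth part of the hypersurface
$\{f_t(\mathbf z)=0\}$ satisfies Whitney's conditions along the $t$-axis. In
particular, the family has a \emph{uniform Milnor radius} near each $t_0$.
That is, there is $\varepsilon>0$ such that, for all $t$ near $t_0$, the set
$V(f_t)\setminus\{\0\}$ is smooth in the closed ball of radius $\varepsilon$
and is transverse to all spheres $S_{\varepsilon'}$ with
$0<\varepsilon'\leq\varepsilon$.

We also need Teissier's formula \cite{T} for a reduced germ $\varphi(y,z)$ not
divisible by $y$:
\begin{equation}\label{teissier}
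I(\varphi,\partial_z\varphi)=\mu(\varphi)+I(\varphi,y)-1.
\end{equation}
Here $I$ is the intersection multiplicity at the origin.

\subsection{Topological triviality}\label{subsect-top}
By L\^e and Ramanujam \cite{LR}, the embedded topological type is constant in
a smooth $\mu$-constant family in $n\neq 3$ variables. By Parusi\'nski
\cite{P}, the same holds for every $n$ if the family has the form $f+tg$.

\subsection{The Mumford formula}\label{subsect-M}
Let $(V,\0)$ be a normal surface singularity with link $K$. Let
$\pi\colon\widetilde V\to V$ be a resolution with exceptional curves
$C_1,\ldots,C_r$, and let $B=(B_{ab})$ be the inverse of the matrix
$(-C_a\cdot C_b)$. Two distinct irreducible curve-germs
$\Gamma,\Gamma'\subseteq V$ cut out oriented knots $L,L'\subseteq K$. These
knots are rationally null-homologous, and their linking number is Mumford's
intersection number \cite{M}:
\begin{equation}\label{mumford}
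\lk_K(L,L')=\widetilde\Gamma\cdot\widetilde\Gamma'
+\sum_{a,b}(\widetilde\Gamma\cdot C_a)\,B_{ab}\,(\widetilde\Gamma'\cdot C_b),
\end{equation}
where a tilde denotes the strict transform.

Indeed, let $N$ be the inverse image under $\pi$ of a closed Milnor ball, and
put $\widehat\Gamma:=\widetilde\Gamma+\sum_{a,b}(\widetilde\Gamma\cdot
C_a)B_{ab}C_b$. This relative cycle is orthogonal to all the $C_b$, so it is
zero in $H_2(N,K;\Q)$. Therefore $L$ bounds a rational chain $S$ in $K$. The
absolute cycle $\widehat\Gamma-S$ has intersection number zero with
$\widehat\Gamma'$, and this gives \eqref{mumford}.

\section{A formula for the $\mu^*$-sequence}\label{sect-formula}

In this section the variables $x,y,z$ have the weights $1,2,3$. A \emph{type}
is a tuple $\lambda=(\lambda_1,\ldots,\lambda_r)$, where $\lambda_a$ is a
partition of a positive integer $k_a$. We list the parts of all the
$\lambda_a$ together as $m_1,\ldots,m_\rho$, and we write $a(i)$ for the index
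of the partition to which the $i$th part belongs. We put
\[
k:=k_1+\cdots+k_r=m_1+\cdots+m_\rho
\quad\mbox{and}\quad d:=6k.
\]

\begin{definition}\label{def-adm}
Let $F_a(x,y,z)$ be weighted homogeneous of degree $6k_a$, for
$1\leq a\leq r$. The tuple $(F_1,\ldots,F_r)$ is \emph{admissible of type
$\lambda$} if there are distinct non-zero numbers $c_1,\ldots,c_\rho$ such
that:
\begin{enumerate}
\item $F_a(0,y,z)=\prod_{a(i)=a}(z^2-c_iy^3)^{m_i}$ for each $a$;
\item for each $i$, the polynomial $\partial_xF_{a(i)}(0,y,z)$ has no zero
other than the origin on the cusp $z^2=c_iy^3$;
\item $0$ is a regular value of each $F_a(1,y,z)$, and the affine curves
$F_a(1,y,z)=0$ meet pairwise transversally, with no point on three of them.
\end{enumerate}
In this case we put $F:=F_1\cdots F_r$, and we call $f:=F+x^{d+1}$ a
\emph{function of type~$\lambda$}.
\end{definition}

Functions of every type exist (see Claim~\ref{claim-exist}). Their
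$\mu^*$-sequences are as follows.

\begin{theorem}\label{formula}
A function $f$ of type $\lambda$ has an isolated singularity at $\0$, and
\begin{align*}
\mu^{(3)}(f)&=(6k-1)(3k-1)(2k-1)+6\sum_{a<b}k_ak_b,\\
\mu^{(2)}(f)&=6k^2-4k+1-\rho,\\
\mu^{(1)}(f)&=2k-1.
\end{align*}
\end{theorem}

The first equality is a formula of L\^e--Yomdin type \cite{I,L}. Weighted
formulas of this kind are given in \cite{AFLM} and \cite[Theorem~3.2]{EO}. The
latter assumes Newton non-degeneracy on the coordinate planes, which fails
here as soon as some $m_i>1$, so we include a proof by the usual polar curve
argument. The second equality depends on the next proposition.

\begin{proposition}\label{curves}
Let $g:=\prod_{i=1}^\rho(z^2-c_iy^3)^{m_i}$, with the $c_i$ distinct and
non-zero. Let $g_1(y,z)$ be weighted homogeneous of degree $d+1$, with no zero
other than the origin on $V(g)$. If $g_2(y,z)$ has only terms of weighted
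degree at least $d+2$, then
\[
\mu(g+g_1+g_2)=6k^2-4k+1-\rho.
\]
\end{proposition}

\begin{proof}
Put $\varphi:=g+g_1+g_2$. The substitution $y=s^2v$, $z=s^3v^2$ is an
automorphism of $(\C^*)^2$, with inverse $s=y^2/z$, $v=z^2/y^3$. It gives
$\varphi=s^d\psi$, where
\[
\psi(s,v)=v^{3k}\prod_i(v-c_i)^{m_i}+s\,g_1(v,v^2)+O(s^2).
\]
We have $g_1(c_i,c_i^2)\neq0$. So near $(0,c_i)$ the curve $\psi=0$ is smooth
and reduced, $w:=v-c_i$ is a parameter on it, and $s$ has order $m_i$ in $w$.
Its image is a branch of $V(\varphi)$ on which $y$ and $z$ have the orders
$2m_i$ and $3m_i$. Since $I(\varphi,y)=2k=\sum_i2m_i$, these $\rho$ branches
exhaust $V(\varphi)$, and $\varphi$ is reduced.

In the new coordinates $z\partial_z=-s\partial_s+2v\partial_v$. On the $i$th
branch we therefore have
\[
z\,\partial_z\varphi=s^d(-s\,\partial_s\psi+2v\,\partial_v\psi).
\]
There $s\,\partial_s\psi$ has order $m_i$ and $\partial_v\psi$ has order
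$m_i-1$. Thus $\partial_z\varphi$ has order $m_i(d-2)-1$, and
$I(\varphi,\partial_z\varphi)=k(d-2)-\rho$. By \eqref{teissier},
$\mu(\varphi)=k(d-2)-\rho-2k+1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Every monomial of $f$ has weighted degree at least $6k$, and hence ordinary
degree at least $2k$. The monomial $z^{2k}$ occurs. So $\mu^{(1)}(f)=2k-1$.

Put $g:=F(0,y,z)$ and $h:=\partial_xF(0,y,z)$. By conditions (1) and (2) of
Definition~\ref{def-adm}, $h$ has no zero other than the origin on $V(g)$. On
a plane $x=\alpha y+\beta z$ with $\alpha\neq0$, we have
\begin{equation}\label{section}
f(\alpha y+\beta z,y,z)=g+\alpha yh+
(\mbox{terms of weighted degree}\geq d+2).
\end{equation}
Proposition~\ref{curves} now gives $\mu^{(2)}(f)$.

It remains to compute $\mu(f)$. By an orbit we mean the closure of a
non-trivial orbit of the action $s\cdot(x,y,z)=(sx,s^2y,s^3z)$ of $\C^*$.
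Every orbit other than the $y$-axis and the $z$-axis is parametrized
bijectively by $s\in\C$. Suppose that two weighted homogeneous polynomials of
degrees $d'$ and $d''$ define a curve containing neither of these axes, with
cycle $\sum n_OO$. Intersect it with a general weighted homogeneous polynomial
of degree $6$. The weighted B\'ezout theorem gives
\begin{equation}\label{bezout}
\sum n_O=d'd''/6.
\end{equation}
In particular, for $a\neq b$ the set $V(F_a)\cap V(F_b)$ consists of $6k_ak_b$
orbits, none of them in the plane $x=0$. By Euler's relation, the critical
locus of $F$ lies in $V(F)$. By Definition~\ref{def-adm}, it is the union of
the origin and these $\delta:=6\sum_{a<b}k_ak_b$ orbits.

We check that $\Pi:=\{\partial_yF=\partial_zF=0\}$ is a curve. Suppose that it
has a $2$-dimensional irreducible component $S$. Then $S$ is invariant under
$\C^*$, and it is not the plane $x=0$. The function $F(1,y,z)$ has zero
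differential along the irreducible curve $S\cap\{x=1\}$, so it equals a
constant $c$ there. Thus $F=cx^d$ on $S$, and Euler's relation gives
$\partial_xF=cd\,x^{d-1}$ on $S$. The curve $S\cap\{x=0\}$ then consists of
critical points of $F$, which is impossible.

Since $F$ contains $y^{3k}$ and $z^{2k}$, the curve $\Pi$ contains neither the
$y$-axis nor the $z$-axis. By \eqref{bezout}, its cycle $\sum n_OO$ satisfies
$\sum n_O=(d-2)(d-3)/6$. Each of the $\delta$ critical orbits corresponds to a
node of $F(1,y,z)=0$, so it has $n_O=1$. The function
$\partial_xf=\partial_xF+(d+1)x^d$ has order $d$ in $s$ on the critical orbits,
and order $d-1$ on the other orbits of $\Pi$. As $\partial_yf=\partial_yF$ and
$\partial_zf=\partial_zF$, the singularity of $f$ is isolated, and $\mu(f)$ is
the intersection number of $\Pi$ with $\partial_xf=0$. Hence
\[
\mu(f)=\frac{(d-1)(d-2)(d-3)}{6}+\delta.\qedhere
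\]
\end{proof}

\begin{example}\label{example}
Write $R_c:=z^2-cy^3$. For general $(b_1,b_2)\in\C^2$, Sard's theorem shows
that
\begin{align*}
f&=(R_1^2+xy^4z+b_1x^{12})(R_2R_3R_4+xy^7z+b_2x^{18})+x^{31},\\
f'&=(R_2R_3+xy^4z+b_1x^{12})(R_1^2R_4+xy^7z+b_2x^{18})+x^{31}
\end{align*}
are functions of the types $((2),(1,1,1))$ and $((1,1),(2,1))$, respectively.
In both cases $(k_1,k_2)=(2,3)$ and $\rho=4$. So
$\mu^*(f)=\mu^*(f')=(3690,127,9)$.
\end{example}

\section{On the path-components of the $\mu^*$-constant stratum}
\label{sect-inv}

We now define an invariant which is constant on these components. Let $n\geq3$,
and let $f$ be a germ on $(\C^n,\0)$ with an isolated singularity. An
injective linear map $A\colon\C^3\to\C^n$ is a \emph{generic frame} for $f$ if,
for $i=1,2,3$, the restriction of $f\circ A$ to $\C^i\times\{\0\}$ has Milnor
number $\mu^{(i)}(f)$. The generic frames form a non-empty Zariski open set.
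For such a frame,
\begin{equation}\label{frame}
\mu^*(f\circ A)=(\mu^{(3)}(f),\mu^{(2)}(f),\mu^{(1)}(f)),
\end{equation}
because $\mu^{(i)}(f)\leq\mu^{(i)}(f\circ A)\leq
\mu\big((f\circ A)|_{\C^i\times\{\0\}}\big)$.

\begin{definition}
Let $A$ be a generic frame for $f$, and let $K$ be the link of the normal
surface $V(f\circ A)$. Let $\Gamma_1,\ldots,\Gamma_\rho$ be the branches of
its section by $\C^2\times\{0\}$. Write $e_i$ for the multiplicity of
$\Gamma_i$ and $L_i\subseteq K$ for its knot. The \emph{linking datum}
$\LL(f,A)$ is the collection of numbers
\[
e_i\quad(1\leq i\leq\rho)\qquad\mbox{and}\qquad
\lk_K(L_i,L_j)\quad(i\neq j),
\]
taken up to a renumbering of the branches.
\end{definition}

\begin{proposition}\label{local}
Let $(f_t,A_t)$ depend holomorphically on a parameter $t$ in a disc. Suppose
that $\mu^*(f_t)$ is constant and that $A_t$ is a generic frame for $f_t$ for
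every $t$. Then $\LL(f_t,A_t)$ does not depend on $t$.
\end{proposition}

\begin{proof}
Put $\varphi_t:=f_t\circ A_t$ and $H:=\C^2\times\{0\}$. By \eqref{frame}, the
family $\{\varphi_t\}$ is $\mu^*$-constant. For the same reason, so is
$\{\varphi_t|_H\}$. By \S\ref{subsect-T}, the two families have a common
uniform Milnor radius $\varepsilon$ near any given $t_0$. For $t$ near $t_0$
and $0<\varepsilon'\leq\varepsilon$, put
\[
K_{t,\varepsilon'}:=V(\varphi_t)\cap S_{\varepsilon'}
\quad\mbox{and}\quad
L_{t,\varepsilon'}:=K_{t,\varepsilon'}\cap H.
\]
By Ehresmann's theorem for pairs, both
$(K_{t,\varepsilon'},L_{t,\varepsilon'})$ and
$(S_{\varepsilon'}\cap H,L_{t,\varepsilon'})$ form locally trivial families of
pairs of compact oriented manifolds over the space of parameters
$(t,\varepsilon')$. So we can follow each component of $L_{t,\varepsilon'}$
continuously. The first family shows that the linking numbers of the
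components are constant. The second shows that the knot type of each
component in the $3$-sphere is constant. The knot type of a plane branch
determines its multiplicity \cite{Z}, so the $e_i$ are constant too.
\end{proof}

\begin{theorem}\label{invariance}
The linking datum $\LL(f):=\LL(f,A)$ does not depend on the generic frame $A$.
If $f$ and $f'$ are joined by a $\mu^*$-constant path, then $\LL(f)=\LL(f')$.
\end{theorem}

\begin{proof}
On the complex line through two generic frames, all but finitely many points
are generic frames. So the first assertion follows from
Proposition~\ref{local}.

Let $\{f_t\}$ be a holomorphic $\mu^*$-constant family over a connected smooth
curve. By semicontinuity, a generic frame for $f_{t_0}$ is generic for $f_t$
when $t$ is near $t_0$. By Proposition~\ref{local}, $\LL(f_t)$ is constant.

We pass from continuous paths to holomorphic families by truncation; compare
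\cite[Theorem~4.9]{EO}. Fix $D>\max_i\mu^{(i)}(f)$, and let $j^D$ denote the
Taylor polynomial of degree $D$. By \S\ref{subsect-T}(b), the family
$f+t(j^Df-f)$ is $\mu^*$-constant. Hence $\LL(f)=\LL(j^Df)$, and likewise for
$f'$. By \S\ref{subsect-T}(a), the polynomials of degree at most $D$ with
sequence $\mu^*(f)$ form a locally closed algebraic set $\Sigma$. Truncating
the given path, we see that $j^Df$ and $j^Df'$ lie in the same connected
component of $\Sigma$. They are therefore joined by a finite chain of
irreducible algebraic curves in $\Sigma$. The linking datum is constant on the
normalization of each of these curves.
\end{proof}

\section{Construction of $\mu^*$-Zariski pairs in a $\mu$-constant family}

\subsection{Surfaces}
The next theorem compares the functions of Definition~\ref{def-adm} with one
another. Primed letters refer to the type $\lambda'$.

\begin{theorem}\label{main1}
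There exist functions of every type. Let $f$ and $f'$ be functions of the
types $\lambda$ and $\lambda'$.
\begin{enumerate}
\item If $(k_1,\ldots,k_r)=(k'_1,\ldots,k'_{r'})$, then $f$ and $f'$ are
joined by a $\mu$-constant path and have the same embedded topological type.
\item If the lists $(m_i)$ and $(m'_i)$ agree up to order, then the generic
plane sections of $f$ and $f'$ are joined by a $\mu$-constant path and have
the same embedded topological type.
\item The functions $f$ and $f'$ are joined by a $\mu^*$-constant path if and
only if $\lambda$ and $\lambda'$ consist of the same partitions, up to order.
\end{enumerate}
\end{theorem}

\begin{proof}
We repeatedly use the following observation. A subset of an affine space which
contains a dense Zariski open set $U$ is path-connected, since a complex line
through a point of $U$ has only finitely many points outside $U$.

\begin{claim}\label{claim-exist}
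The admissible tuples of a given type form a non-empty path-connected set.
\end{claim}

\begin{proof}
Take as parameters the numbers $c_i$ and the coefficients of those monomials
of the $F_a$ which are divisible by $x$. The admissible parameters form a
constructible subset of an affine space. The requirement on the $c_i$ and
condition (2) of Definition~\ref{def-adm} are Zariski open. They can be
satisfied, for instance with $\partial_xF_a(0,y,z)=y^{3k_a-2}z$. They do not
involve the coefficient $b_a$ of $x^{6k_a}$, which is the constant term of
$F_a(1,y,z)$.

Fix all the other parameters, and apply Sard's theorem to the maps
\[
\big(F_a(1,y,z)-b_a\big)_{a\in J}\colon\C^2\to\C^J,\qquad 1\leq|J|\leq3.
\]
It shows that condition (3) holds for almost all $(b_1,\ldots,b_r)$. So the
admissible parameters are dense. Being constructible, they contain a dense
Zariski open set.
\end{proof}

By Theorem~\ref{formula}, Claim~\ref{claim-exist} proves the ``if'' part of
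(3).

We prove (1). Fix an admissible tuple and an index $a$. Consider the affine
space of weighted homogeneous polynomials $G$ of degree $6k_a$ in which
$z^{2k_a}$ has coefficient $1$. For $G$ in a dense Zariski open subset,
replacing $F_a$ by $G$ gives an admissible tuple, with $\lambda_a$ replaced by
$(1,\ldots,1)$. This follows as in Claim~\ref{claim-exist}: we apply Sard's
theorem to $G(1,y,z)$ on $\C^2$, on each of the other affine curves, and on
the finite set of their intersection points.

Let $(F_1,\ldots,F_r)$ and $(F'_1,\ldots,F'_r)$ be the tuples defining $f$ and
$f'$. Choose $G_1$ in both of the open sets attached to the index $1$, and
substitute it for $F_1$ and for $F'_1$. Then do the same for the indices
$2,\ldots,r$ in turn. In the end, both tuples become $(G_1,\ldots,G_r)$. Each
substitution takes place along a complex line, such as $(1-t)F_a+tG_a$. On
this line the tuple is admissible, of some type, for $t=0$, for $t=1$, and for
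all but finitely many other $t$. By Theorem~\ref{formula}, the Milnor number
is the same for all these $t$. Only one factor moves at a time, so the
corresponding function is affine in $t$. Assertion (1) follows, by
Parusi\'nski's theorem in \S\ref{subsect-top}.

For (2), equation \eqref{section} shows that both sections are polynomials of
the form considered in Proposition~\ref{curves}, with the same exponents
$m_i$. The polynomials of this form and of bounded degree are parametrized by
a Zariski open subset of an affine space, with coordinates the $c_i$ and the
coefficients of $g_1$ and $g_2$. They all have the same Milnor number. So (2)
follows from \S\ref{subsect-top}.

For the ``only if'' part of (3), we compute $\LL(f)$. Put $V:=V(f)$ and
$\ell:=x-\alpha y-\beta z$, with $\alpha\neq0$. Let $\widetilde V$ be the
strict transform of $V$ under the weighted blow-up of $\C^3$ with weights
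$(1,2,3)$. The exceptional divisor of this blow-up is $\mathbb P(1,2,3)$. Let
$C_a\subseteq\mathbb P(1,2,3)$ be the curve $F_a=0$.

\begin{claim}\label{claim-res}
The map $\widetilde V\to V$ is a resolution with exceptional curves
$C_1,\ldots,C_r$. The divisor of $\ell$ on $\widetilde V$ is
\begin{equation}\label{divisor}
C_1+\cdots+C_r+\widetilde\Gamma_1+\cdots+\widetilde\Gamma_\rho,
\end{equation}
where the $\widetilde\Gamma_i$ are disjoint smooth curve-germs. The curve
$\widetilde\Gamma_i$ meets only $C_{a(i)}$, with intersection number $m_i$, and
its image $\Gamma_i\subseteq V$ has multiplicity $2m_i$.
\end{claim}

\begin{proof}
Each $F_a$ has an isolated singularity in $\C^3$, so $C_a$ is irreducible. The
curves $C_a$ avoid the points $(0:1:0)$ and $(0:0:1)$. The rest of
$\mathbb P(1,2,3)$ is covered by two smooth charts of the blow-up:
\[
(x,y,z)=(s,s^2Y,s^3Z)
\quad\mbox{and}\quad
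(x,y,z)=(s\xi,s^2v,s^3v^2),\ v\neq0.
\]
In both charts the exceptional divisor is $s=0$.

In the first chart, $\widetilde V$ is the graph $s=-F(1,Y,Z)$. So it is
smooth, and $s$ vanishes to order one along each $C_a$. Moreover,
$\ell=s(1-\alpha sY-\beta s^2Z)$ is the product of $s$ and a unit near $s=0$.

The remaining points of $\bigcup_aC_a$ are the points
$\mathbf p_i:=(s,\xi,v)=(0,0,c_i)$ of the second chart, where $\widetilde V$ is
given by
\[
F(\xi,v,v^2)+s\xi^{d+1}=0.
\]
The point $\mathbf p_i$ lies only on $C_{a(i)}$. Put $w:=v-c_i$. By conditions
(1) and (2) of Definition~\ref{def-adm}, the above equation has the form
$u_1w^{m_i}+u_2\xi=0$ near $\mathbf p_i$, with units $u_1$ and $u_2$. So
$(s,w)$ are coordinates on $\widetilde V$ at $\mathbf p_i$, and
\[
\ell=s\,(\xi-\alpha sv-\beta s^2v^2)=s\,(u_3w^{m_i}+u_4s),
\]
with units $u_3$ and $u_4$. The second factor defines a smooth curve
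$\widetilde\Gamma_i$, on which $s$ has order $m_i$. On this curve $y$ and $z$
have the orders $2m_i$ and $3m_i$, and $x=\alpha y+\beta z$. Thus $\Gamma_i$
has multiplicity $2m_i$.
\end{proof}

\begin{claim}\label{claim-lk}
For $i\neq j$, the knots of $\Gamma_i$ and $\Gamma_j$ in the link $K$ of $V$
satisfy
\[
\frac{6k+1}{m_im_j}\,\lk_K(L_i,L_j)=
\begin{cases}
6+1/k_a & \mbox{if } a(i)=a(j)=a,\\
6 & \mbox{if } a(i)\neq a(j).
\end{cases}
\]
\end{claim}

\begin{proof}
For $a\neq b$, the curves $C_a$ and $C_b$ meet transversally in $6k_ak_b$
points, by \eqref{bezout}. The principal divisor \eqref{divisor} has
intersection number zero with $C_a$, so $C_a^2=-k_a-6k_a(k-k_a)$. With the
Kronecker symbol $\delta_{ab}$, this reads
\[
-C_a\cdot C_b=(6k+1)k_a\delta_{ab}-6k_ak_b.
\]
The inverse matrix is $B_{ab}=(6+\delta_{ab}/k_a)/(6k+1)$, because
\[
\sum_b\big((6k+1)k_a\delta_{ab}-6k_ak_b\big)\frac{6+\delta_{bc}/k_b}{6k+1}
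=6k_a+\delta_{ac}-\frac{36k_ak+6k_a}{6k+1}=\delta_{ac}.
\]
By Claim~\ref{claim-res} and \eqref{mumford}, we have
$\lk_K(L_i,L_j)=m_im_jB_{a(i)a(j)}$.
\end{proof}

The numbers in Claims~\ref{claim-res} and \ref{claim-lk} make up $\LL(f)$,
since a generic plane has the form $\ell=0$. The multiplicities $e_i=2m_i$
determine the $m_i$ and their sum $k$. The linking numbers then tell us which
pairs $i,j$ satisfy $a(i)=a(j)$. So $\LL(f)$ determines the partitions
$\lambda_a$ up to order. By Theorem~\ref{invariance}, this proves the ``only
if'' part of (3).
\end{proof}

The monodromy zeta-function is constant along the paths in (1), as they are
topologically trivial. So the functions of Example~\ref{example} form a
$\mu^*$-Zariski pair which is not a $\mu$-Zariski pair.

\subsection{Arbitrarily many components in every dimension}

\begin{theorem}\label{main2}
Let $n\geq3$ and $r\geq2$. There are $r!$ polynomials on $\C^n$, each with an
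isolated singularity at $\0$, such that:
\begin{enumerate}
\item they have the same $\mu^*$-sequence and the same monodromy
zeta-function;
\item for each $1\leq i\leq n$, their restrictions to generic linear subspaces
of dimension $i$ are joined by $\mu$-constant paths and have the same embedded
topological type;
\item no two of them are joined by a $\mu^*$-constant path.
\end{enumerate}
For fixed $n$, their Milnor number is $O(r^{6(n-2)})$.
\end{theorem}

\begin{proof}
First let $n=3$. For a permutation $\sigma$ of $\{1,\ldots,r\}$, let
$\lambda_a^\sigma$ be the partition $(\sigma(a)+1,1,\ldots,1)$ of
$k_a:=r+a$. Choose a function $f_\sigma$ of type
$(\lambda^\sigma_1,\ldots,\lambda^\sigma_r)$. The numbers $k_a$ do not depend
on $\sigma$, and neither does the list of all the parts, up to order. As the
$k_a$ are distinct, different permutations give different collections of
partitions. So (1)--(3) follow from Theorems~\ref{formula} and \ref{main1}.
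Since $k=r(3r+1)/2$, the common Milnor number $\mu_0$ is $O(r^6)$. By
Theorem~\ref{formula}, it is the largest entry of $\mu^*(f_\sigma)$.

Now let $n\geq4$. Put $N:=\mu_0+2$ and $\mathbf x:=(x,y,z)$, and define
\[
\widehat f_\sigma:=f_\sigma(\mathbf x)+u_4^N+\cdots+u_n^N.
\]
Its Milnor number is $\mu_0(\mu_0+1)^{n-3}$, which gives the stated bound.

A generic subspace of dimension $i\leq3$ projects isomorphically onto a
generic subspace of $\C^3$. The restriction of $\widehat f_\sigma$ to it
differs from the corresponding restriction of $f_\sigma$ by a form of degree
$N$. By \S\ref{subsect-T}(b), scaling this form down to zero is a
$\mu^*$-constant deformation, and by finite determinacy it does not change the
topological type. This proves (2) for $i\leq3$. For $i=3$,
Theorem~\ref{invariance} also gives $\LL(\widehat f_\sigma)=\LL(f_\sigma)$.
These linking data are pairwise distinct, by the proof of
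Theorem~\ref{main1}. So (3) follows from Theorem~\ref{invariance}.

A generic subspace of dimension $i\geq4$ is a graph over the coordinates
$(\mathbf x,\mathbf u)$, where $\mathbf u:=(u_4,\ldots,u_i)$. The restriction
of $\widehat f_\sigma$ to it is $f_\sigma(\mathbf x)+Q(\mathbf x,\mathbf u)$,
with $Q$ a form of degree $N$. The form $Q(\0,\mathbf u)$ has an isolated
singularity, since this is an open condition which holds for the coordinate
subspace. Consider the path
\[
f_\sigma(\mathbf x)+Q(\tau\mathbf x,\mathbf u),\qquad 0\leq\tau\leq1.
\]
There is $\eta>0$ such that its $\mathbf u$-gradient does not vanish when
$\mathbf u\neq\0$ and $\|\mathbf x\|\leq\eta\|\mathbf u\|$. The Jacobian ideal
of $f_\sigma$ contains all monomials of degree $\mu_0$. So on the region
$\|\mathbf x\|\geq\eta\|\mathbf u\|$, near the origin, the $\mathbf x$-gradient
has norm at least
\[
c\|\mathbf x\|^{\mu_0}-c'\|\mathbf x\|^{\mu_0+1},
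\]
with $c,c'>0$ independent of $\tau$. Thus the gradient has no zero in a
punctured ball independent of $\tau$. Its degree on a small sphere, which is
the Milnor number, is therefore constant.

We may use the same subspace, and hence the same $Q$, for all $\sigma$. The
germs $f_\sigma(\mathbf x)+Q(\0,\mathbf u)$ are joined by the $\mu$-constant
paths coming from Theorem~\ref{main1}(1). All these paths can be taken
piecewise smooth, so the theorem of L\^e and Ramanujam applies to them. This
proves (2) for $i\geq4$, and (1) follows.
\end{proof}

\begin{remark}
Our examples are distinguished by the position of the plane section inside the
surface. We do not decide whether two members of a connected $\mu$-constant
family must be joined by a $\mu^*$-constant path when their whole flags of
generic sections are homeomorphic. Nor do we decide whether the particular
pairs of \cite{EO} are $\mu$-Zariski pairs.
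\end{remark}

\end{document}
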